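\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\ceil}[1]{\lceil #1 \rceil}
\DeclareMathOperator{\lcp}{lcp}
\DeclareMathOperator{\occ}{occ}
\DeclareMathOperator{\head}{head}
\DeclareMathOperator{\link}{link}
\DeclareMathOperator{\rank}{rank}

\title{Wavelet Suffix Trees by Counting Occurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Babenko, Gawrychowski, Kociumaka, and Starikovskaya (SODA 2015) showed that a string of length $n$ can be preprocessed in $\Oh(n\sqrt{\log n})$ expected time into $\Oh(n)$ words that support the following queries about any substring $x$: rank and select on the sorted suffixes of $x$ in $\Oh(\log|x|)$ time, and the run-length-encoded Burrows-Wheeler transform of $x$ in $\Oh(\log |x|)$ time per run. Their proof relies on an optimal data structure for internal pattern matching and on an analysis of periodic progressions inside lexicographic intervals.

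We give a short proof that needs neither. It groups substrings by the logarithm of their number of occurrences, rather than of their length. The construction is deterministic, and the only results used without proof are linear-time suffix tree construction and constant-time longest common prefix queries.
\end{abstract}

\section{Introduction}
We consider strings over an integer alphabet $\Sigma=[0,\sigma-1]$ and fix a string $w=w[1]\cdots w[n]$ with $\sigma\le n$. A substring $w[i..j]$ is specified by its endpoints, and suffixes are non-empty. In the lexicographic order $\prec$, a string precedes its proper extensions. The model of computation is the word RAM. Logarithms are binary, and in running times $\log|x|$ stands for $\max(1,\log|x|)$.

\paragraph{Wavelet trees.}
The wavelet tree of Grossi, Gupta, and Vitter~\cite{GGV} can be built in $\Oh(n\log\sigma/\sqrt{\log n})$ time. This was shown by Babenko et al.~\cite{BGKS} and, independently, by Munro, Nekrich, and Vitter~\cite{MNV}. Since we need this bound, we prove it in Section~\ref{sec:wt}. The algorithm is theirs, run on the wavelet matrix layout~\cite{CNO} (see also~\cite{Kaneta}), in which trees of arbitrary shape need no dictionary of nodes. We claim no novelty for that section.

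\paragraph{Wavelet suffix trees.}
Babenko et al.~\cite{BGKS} introduced wavelet suffix trees in order to answer three kinds of queries about a substring $x$ of $w$.
\begin{enumerate}[1)]
\item \emph{Substring suffix rank}: given another substring $y$, how many suffixes of $x$ are smaller than $y$?
\item \emph{Substring suffix select}: given $r$, which suffix of $x$ is the $r$-th smallest?
\item \emph{Substring compression}, in the sense of~\cite{CM}: what is the run-length encoding of the Burrows-Wheeler transform (BWT) of $x$?
\end{enumerate}
Their main theorem, in its final form \cite[Section~3.5.3]{BGKS}, provides a structure of $\Oh(n)$ words, built in $\Oh(n\sqrt{\log n})$ expected time. It answers the first two queries in $\Oh(\log|x|)$ time and the third in $\Oh(s\log|x|)$ time, where $s$ is the number of runs. We prove all of these bounds, with a deterministic construction, as Theorem~\ref{thm:main}. Our tree has a different shape from theirs, but it plays the same role and we keep the name.

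The original proof groups the suffixes of $x$ by length. It finds the relevant suffixes in each group with constant-time \emph{internal pattern matching} queries~\cite{KRRW}, a substantial result that rests on locally consistent sampling and a separate treatment of periodic patterns. It then compares periodic families of suffixes with lexicographic intervals to correct the counts obtained from a wavelet tree. Internal pattern matching was later derandomized~\cite{Thesis,KRRW}, so determinism in itself is not new. Kociumaka's thesis~\cite{Thesis} also covers the three queries; we have not consulted its presentation, and our comparison is with~\cite{BGKS}. We know of no earlier proof of the theorem that avoids internal pattern matching.

We group by the number of occurrences instead. Pattern matching is then replaced by a subtraction of two stored indices (Lemma~\ref{lem:chain}), and the corrections by moving one endpoint of a range (Lemma~\ref{lem:walk}). The BWT needs no traversal of its own, as each run costs a constant number of rank and select queries.

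Several ingredients are borrowed. From~\cite{BGKS} we take the plan of shaping a wavelet tree after the suffix tree, the second ordering of positions by preceding character, and the passage from $\log n$ to $\log|x|$. The partition of a suffix tree into paths by the rounded logarithm of the number of leaves, and the behaviour of these paths under suffix links (Lemma~\ref{lem:link}), come from the work of Gawrychowski, Lewenstein, and Nicholson on weighted ancestors~\cite{GLN}. Related two-sided decompositions appear in~\cite{GJL} and in programming-contest folklore on borders of substrings. We balance trees by bisection, as in~\cite{Mehlhorn}. Our contribution is to show that these paths are all that the three queries need.

\section{Wavelet Trees}\label{sec:wt}
Let $A_0$ be a sequence of $n$ labels of $H=\Oh(\log n)$ bits each, packed into machine words. For $0\le d<H$, let the bitmask $B_d$ list the $(d+1)$-th bits of the elements of $A_d$. Obtain $A_{d+1}$ from $A_d$ by stably moving to the front the elements for which this bit is $0$. Write $\rank_b(p)$ for the number of bits $b$ in $B_d[1..p]$, and let $z=\rank_0(n)$. The elements of a segment $(p,q]$ of $A_d$ with bit $0$ and with bit $1$ occupy, in unchanged order, the segments
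\begin{equation}\label{eq:push}
(\rank_0(p),\,\rank_0(q)]\qquad\text{and}\qquad (z+\rank_1(p),\,z+\rank_1(q)]
\end{equation}
of $A_{d+1}$, respectively.

\subsection{Wavelet Tree Construction}
\begin{lemma}\label{lem:matrix}
The bitmasks $B_0,\ldots,B_{H-1}$, with constant-time rank queries, occupy $\Oh(nH)$ bits and can be built in $\Oh(nH/\sqrt{\log n})$ time.
\end{lemma}
\begin{proof}
We may assume that $n$ exceeds a suitable constant. Let $\tau=\min(H,\ceil{\sqrt{\log n}})$, and build the bitmasks in groups of $\tau$. Given $A_d$ at the start of a group, extract bits $d+1,\ldots,d+\tau$ of every label into a packed list of $\tau$-bit digits. Use a lookup table that, for a chunk of at most $\frac{\log n}{2\tau}$ digits and a bit position, returns the bits at this position and the two parts into which they split the chunk. With it, we produce one bitmask and stably partition the list in $\Oh(n\tau/\log n)$ time. Doing so $\tau$ times completes the group. The sequence $A_{d+\tau}$ is $A_d$ stably sorted by the reversed digits, so a counting sort yields it in $\Oh(n)$ time.

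If $\tau=H$, no extraction or sorting is needed. Otherwise they take $\Oh(nH/\tau)=\Oh(nH/\sqrt{\log n})$ time in total. The partitions take $\Oh(nH\tau/\log n)=\Oh(nH/\sqrt{\log n})$ time. For rank queries, store the answer at every multiple of $\floor{\frac12\log n}$ and count the remaining bits by table lookup. All tables take $\sqrt n\log^{\Oh(1)}n$ time and space.
\end{proof}

For $H=\ceil{\log\sigma}$, the bitmask of a depth-$d$ node of the ordinary wavelet tree of $A_0$ is a segment of $B_d$. These segments can be found top-down by~\eqref{eq:push} and copied out in $\Oh(\sigma+nH/\log n)=\Oh(nH/\log n)$ time. This recovers the $\Oh(n\log\sigma/\sqrt{\log n})$ bound of~\cite{BGKS,MNV}.

\subsection{Arbitrarily-Shaped Wavelet Trees}
Let $\W$ be a full binary tree of height $\Oh(\log n)$ whose leaves are named $1,\ldots,n$ in some order, and let $\Lambda$ be a permutation of these names. For a node $v$, let $\Lambda_v$ be the subsequence of $\Lambda$ formed by the leaves below $v$.

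\begin{corollary}\label{cor:push}
In $\Oh(n\sqrt{\log n})$ time one can build a structure of $\Oh(n\log n)$ bits that, given a segment of $\Lambda_v$ and a child $v'$ of $v$, returns in constant time the segment of $\Lambda_{v'}$ formed by its elements below $v'$.
\end{corollary}
\begin{proof}
Label each leaf with its path from the root, padded with zeros to the height of $\W$, and let $A_0$ list the labels in the order $\Lambda$. By induction using~\eqref{eq:push}, $\Lambda_v$ corresponds to a segment of $A_d$, where $d$ is the depth of $v$. Represent segments of $\Lambda_v$ by their endpoints in $A_d$, and apply~\eqref{eq:push}.
\end{proof}

\section{Wavelet Suffix Trees}\label{sec:wst}
\paragraph{Organisation of Section~\ref{sec:wst}.}
After the preliminaries and a short overview, Section~\ref{ssec:full} describes the data structure and Section~\ref{ssec:constr} builds it. Section~\ref{ssec:apps} answers the queries, first in terms of $\log n$ and then in terms of $\log|x|$.

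\subsection{Preliminaries}
We extend $w$ so that $w[1]=\#$ and $w[n]=\$$ are unique sentinels with $\#\prec\$$, both smaller than all other characters. Query substrings $x=w[i..j]$ contain no sentinel. The length of the longest common prefix of $u$ and $y$ is denoted by $\lcp(u,y)$.

\begin{fact}[\cite{FFM,BF}]\label{fct:lcp}
The suffix tree of $w$, with children in sorted order, can be built in $\Oh(n)$ time. After $\Oh(n)$ further preprocessing, the $\lcp$ and the lexicographic order of any two substrings can be found in constant time.
\end{fact}

A set $P$ of suffixes of $x$ is a \emph{progression} if all of them are prefixes of the longest one and their lengths form an arithmetic progression. It is stored as three integers, and its lexicographic order is the order by length. We write $P^{\prec y}$ for the set of its elements smaller than $y$.

\begin{observation}\label{obs:prog}
Given a progression $P$, we can compute in constant time
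(1) $|P^{\prec y}|$ for a substring~$y$, and
(2) the elements of $P$ not preceded in $w$ by a given character $c$, which form a progression.
\end{observation}
\begin{proof}
Let $u$ be the longest element. (1) If $u\prec y$, all elements count. Otherwise, exactly those of length at most $\min(\lcp(u,y),|y|-1)$ do. (2) The second longest element is both a prefix and a suffix of $u$, so the common difference of the lengths is a period of $u$. Hence all elements other than $u$ are preceded by the same character.
\end{proof}

\subsection{Overview of wavelet suffix trees}
In the suffix tree of $w$, a suffix $w[k..j]$ of $x$ lies somewhere on the path to the leaf $w[k..n]$. If all suffixes of $x$ reached their leaves, an ordinary wavelet tree would count them. The difficulty lies in those that stop early.

We cut the suffix tree into paths, called \emph{chains}, so that a root-to-leaf path meets $\Oh(\log n)$ of them. The suffixes of $x$ that stop on a given chain form one progression, which we find in constant time. They are also the shortest of the suffixes that reach this chain. A query therefore descends a wavelet tree as usual, except that on entering a chain it removes these suffixes from the end of its current range and counts them separately.

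\subsection{Full description of wavelet suffix trees}\label{ssec:full}
\subsubsection{Chains}
The \emph{level} of a non-empty substring $u$ is $\lambda(u)=\floor{\log\occ(u)}$, where $\occ(u)$ is the number of occurrences of $u$ in $w$. For the empty string we put $\lambda(\varepsilon)=\infty$.

\begin{observation}\label{obs:level}
(1) Extending a substring on either side cannot increase its level.
(2) For each substring $u$, at most one character $a$ satisfies $\lambda(ua)=\lambda(u)$, and at most one satisfies $\lambda(au)=\lambda(u)$.
\end{observation}
\noindent
Indeed, two extensions of level $h$ on the same side would give $u$ at least $2^{h+1}$ occurrences.

Consider the trie of all substrings of $w$, in which $u$ is the parent of $ua$. By Observation~\ref{obs:level}, the edges joining strings of equal level partition the trie into downward paths. These paths are the \emph{chains}. We denote the chain containing $u$ by $C(u)$, and the shortest string of a chain $C$ by $\head(C)$. Note that if $\lambda(u)=\lambda(uu')$, then $C(u)=C(uu')$.

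Contracting each chain to a node gives a tree $T$ with root $\{\varepsilon\}$, in which levels strictly decrease downwards. The strings in the subtree of $C$ are exactly the substrings that begin with $\head(C)$. We order siblings by their heads. Then all strings in the subtree of one sibling are smaller than the head of the next.

The leaves of $T$ are the chains of level $0$. Each contains exactly one suffix $w[k..n]$, and we name it $k$. A non-root chain $C$ of level $h$ has $\occ(\head(C))\in[2^h,2^{h+1})$ leaves below it. Consequently, there are at most $n/2^h$ chains of level $h$, and every inner node has at least two children.

\emph{Left chains} and their tree $T'$ are defined in the same way from the trie in which $u$ is the parent of $au$. The leaves of $T'$ correspond to the prefixes of $w$.

Finally, let $au$ be the longest string of a non-root chain $C$, where $a$ is a character. If $\lambda(u)=\lambda(au)$, we set $\link(C)=C(u)$. Otherwise $\link(C)$ is undefined.

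\begin{lemma}\label{lem:link}
(1) If $\lambda(au)=\lambda(u)$, then $\link(C(au))=C(u)$. (2) The map $\link$ is injective.
\end{lemma}
\begin{proof}
(1) Let $auu'$ be the longest string of $C(au)$. We have $\lambda(auu')\le\lambda(uu')\le\lambda(u)=\lambda(auu')$, so $\link(C(au))=C(uu')=C(u)$.

(2) Let $au$ and $bu'$ be the longest strings of two chains with the same link, of level $h$. The strings $u$ and $u'$ lie in one chain, so we may assume that $u$ is a prefix of $u'$. Then $h=\lambda(bu')\le\lambda(bu)\le\lambda(u)=h$. Since also $\lambda(au)=h$, Observation~\ref{obs:level}(2) gives $a=b$. Thus $au$ is a prefix of $bu'$ of the same level, and the two chains coincide.
\end{proof}

The links therefore arrange the chains into disjoint paths and cycles. (For example, if $w=\#\mathtt{a}^7\$$, then the chain $\{\mathtt{a},\mathtt{a}^2,\mathtt{a}^3,\mathtt{a}^4\}$ links to itself.) Each chain stores an identifier of its path or cycle, its index along it, and, for a cycle, its length. Each non-root left chain stores a pointer to $C(u)$, where $u$ is its longest string.

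\begin{lemma}\label{lem:chain}
The suffixes of $x=w[i..j]$ that belong to a chain $C$ form a progression. After $\Oh(\log n)$ time spent on $x$, this progression can be computed for any given $C$ in constant time.
\end{lemma}
\begin{proof}
Climb $T'$ from the leaf containing $w[1..j]$ to the root. Every suffix of $x$ lies in one of the left chains visited, and these have distinct levels. For each level $h$ that we meet, record the left chain $D_h$ and the interval $I_h$ of lengths of the suffixes of $x$ in $D_h$. This interval runs from the shortest length in $D_h$ to just below the shortest length in the previously visited left chain (to $j$ at the leaf), and is capped at $|x|$.

Let $h$ be the level of $C$. If $h$ was not met, or $C$ is the root, the answer is empty. Otherwise, let $u$ be the longest string of $D_h$. The suffix of $x$ of length $\ell\in I_h$ arises from $u$ by deleting the first character $|u|-\ell$ times, and all strings along the way have level $h$. By Lemma~\ref{lem:link}(1), this suffix belongs to $C$ if and only if
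\[
\link^{|u|-\ell}(C(u))=C .
\]
If $C(u)$ and $C$ lie on different paths or cycles, this never holds. Otherwise, it says that $|u|-\ell$ equals the index of $C$ minus the index of $C(u)$, modulo the cycle length in the case of a cycle. The solutions $\ell\in I_h$ form an arithmetic progression, computable in constant time. The corresponding suffixes lie in one chain, so they are prefixes of the longest of them.
\end{proof}

\subsubsection{Definition of wavelet suffix trees}
We now make $T$ binary. A \emph{block} is a sequence of consecutive children of a chain, and its \emph{size} $N$ is the number of leaves below them. To \emph{split} a block with at least two members, take the member $J$ above its $\ceil{N/2}$-th leaf. Use at most two binary nodes to separate the members left of $J$, the member $J$, and the members right of $J$, omitting an empty part. The two side parts have size at most $N/2$, and we split them recursively until single members remain. We apply this to the block of all children of every inner chain $C$, with $C$ as the topmost binary node. The nodes so created, including $C$, \emph{belong to} $C$. The result is a full binary tree $\W$ with $n$ leaves.

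\begin{lemma}\label{lem:height}
For each $g$, a root-to-leaf path of $\W$ passes through at most two splits of blocks with $\floor{\log N}=g$. In particular, $\W$ has height at most $4\log n$.
\end{lemma}
\begin{proof}
The value $\floor{\log N}$ never increases along the path, and it drops when the path enters a side part. If the path enters the middle member $J$, the next split is that of all children of $J$, for which $\floor{\log N}$ is the level of $J$. After that split the value drops in any case, because every child of $J$ has a smaller level.
\end{proof}

Let $\Lambda$ list the positions $1,\ldots,n$ in increasing order, and let $\Lambda'$ list them sorted by the pairs $(w[k-1],k)$, with $w[0]=\#$. The \emph{wavelet suffix tree} consists of $T$ and $T'$ with the data stored above, the tree $\W$, the list $\Lambda'$, and the structures of Corollary~\ref{cor:push} for $\Lambda$ and $\Lambda'$. Each inner node $v$ of $\W$, belonging to a chain $C$, also stores $J_v$, the leftmost child of $C$ in the right subtree of $v$.

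\subsubsection{Implementation of auxiliary queries}
For the sake of the BWT, we allow a query on $x=w[i..j]$ to \emph{exclude} a character $c$. A suffix $w[k..j]$ of $x$ is then \emph{active} if $w[k-1]\ne c$. If nothing is excluded, all suffixes of $x$ are active.

Let $L(C)$ be the set of active suffixes in the chain $C$, and let $X(C)$ be the set of active suffixes in the whole subtree of $C$. Thus $X(C)$ is the disjoint union of $L(C)$ and the sets $X(J)$ over the children $J$ of $C$. By Lemma~\ref{lem:chain} and Observation~\ref{obs:prog}(2), $L(C)$ is a progression computable in constant time. For a non-root chain $J$, let $\alpha(J)$ be the sum of $|X(J')|$ over the siblings $J'$ to the left of $J$.

\begin{lemma}\label{lem:walk}
After $\Oh(\log n)$ time spent on the query, we can walk down $\W$ from the root, in constant time per edge, so that we know $|X(C)|$ at each chain $C$ visited, $\alpha(C)$ if this chain is not the root, and $\alpha(J_v)$ at each inner node $v$ visited.
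\end{lemma}
\begin{proof}
We identify suffixes of $x$ with their starting positions. On reaching a chain $C$, we hold two segments, both in increasing order of positions:
\begin{itemize}
\item a segment of $\Lambda_C$ consisting of all suffixes of $x$ in the subtree of $C$, and
\item a segment of $\Lambda'_C$ consisting of the inactive ones among them.
\end{itemize}
The difference of their lengths is $|X(C)|$. At the root, the first segment is $[i,j]$, and the second is empty or is found by binary search in $\Lambda'$.

The suffixes in $C$ itself have a larger level than those in its proper descendants. By Observation~\ref{obs:level}(1) they are shorter, so \emph{they come last in both segments}. Lemma~\ref{lem:chain} and Observation~\ref{obs:prog}(2) tell us how many there are in each, and we remove them by moving the right endpoints.

Every remaining suffix $w[k..j]$ lies in the subtree of a child of $C$. Since it is a prefix of $w[k..n]$, this is the child above the leaf $k$. Hence, if we push both segments down with Corollary~\ref{cor:push}, then at each node they describe exactly the suffixes in the subtrees of those children of $C$ that are below the node. In particular, the invariant holds at the next chain. The difference of lengths also gives the number of active suffixes on the left side of each node $v$ belonging to $C$. Summing these numbers over the right turns made since $C$ gives $\alpha$ for the next chain. Summing them over the right turns made before $v$, and over $v$ itself, gives $\alpha(J_v)$.
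\end{proof}

\subsection{Construction of wavelet suffix trees}\label{ssec:constr}
All strings on an edge of the suffix tree, excluding its upper endpoint, have as many occurrences as there are leaves below the edge. So one traversal of the suffix tree yields $T$ in $\Oh(n)$ time. For each chain it also gives the level, the range of leaves, and occurrences of the shortest and the longest string. The suffix tree of the reversal of $w$ yields $T'$ likewise.

Given an occurrence of a non-empty string $u$ at position $k$, we find $C(u)$ by climbing $T$ from the leaf $k$ to the first chain whose head has length at most $|u|$. This takes $\Oh(\lambda(u)+1)$ time. For a left chain of level $h$, we thus obtain its pointer in $\Oh(h+1)$ time. For a chain of level $h$, we obtain its link in the same time, abandoning the climb if the level exceeds $h$. The total is $\sum_h\Oh((h+1)n/2^h)=\Oh(n)$. Numbering the paths and cycles of links takes linear time as well.

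A block with $\floor{\log N}=g$ is split by binary search in $\Oh(g+1)$ time. By Lemma~\ref{lem:height}, there are at most $2n/2^g$ such splits, so $\W$ is also built in $\Oh(n)$ time. The list $\Lambda'$ comes from a counting sort. It remains to apply Corollary~\ref{cor:push} twice, and we obtain the following.

\begin{theorem}\label{thm:wst}
The wavelet suffix tree consists of $\Oh(n)$ integers of $\Oh(\log n)$ bits, and it can be built deterministically in $\Oh(n\sqrt{\log n})$ time.
\end{theorem}

\subsection{Applications}\label{ssec:apps}
\subsubsection{Substring suffix rank/select}
\begin{theorem}\label{thm:rs}
Rank and select queries on the active suffixes of $x$ take $\Oh(\log n)$ time.
\end{theorem}
\begin{proof}
Each query makes one walk of Lemma~\ref{lem:walk} and spends constant time per node.

\emph{Rank.} Let $R_C(y)$ be the number of elements of $X(C)$ smaller than $y$. We need this number for the root. If $C$ is a leaf, it is $|L(C)^{\prec y}|$. Otherwise, let $J$ be the last child of $C$ with $\head(J)\preceq y$, or the first child if there is none. We reach $J$ by turning right at a node $v$ exactly when $\head(J_v)\preceq y$. The subtrees left of $J$ contain only strings smaller than $y$, and those right of $J$ only strings larger than $y$. Hence
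\begin{equation}\label{eq:rank}
R_C(y)=|L(C)^{\prec y}|+\alpha(J)+R_J(y).
\end{equation}
We compute the first term by Observation~\ref{obs:prog}(1), add the second, and continue at $J$.

\emph{Select.} Suppose that we seek the $r$-th smallest element $t$ of $X(C)$. If $C$ is a leaf, we read it from $L(C)$. Otherwise, we follow the rank query for the unknown string $t$ down to the next chain $J$. This is possible because $\head(J_v)\preceq t$ if and only if $R_C(\head(J_v))<r$, and this number is known: for $y=\head(J_v)$, equation~\eqref{eq:rank} reads $R_C(y)=|L(C)^{\prec y}|+\alpha(J_v)$.

By the choice of $J$, the string $t$ is the $r'$-th smallest element of $L(C)\cup X(J)$, where $r'=r-\alpha(J)$. All strings of $X(J)$ begin with $\head(J)$, and no string of $L(C)$ does. So in the sorted union, $X(J)$ is contiguous and follows the first $p=|L(C)^{\prec\head(J)}|$ elements of $L(C)$. If $r'\le p$, we return the $r'$-th element of $L(C)$. If $r'>p+|X(J)|$, we return its $(r'-|X(J)|)$-th element. Otherwise, we continue with the $(r'-p)$-th smallest element of $X(J)$.
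\end{proof}

\subsubsection{Run-length encoding of the BWT of a substring}
The BWT~\cite{BW} of $x$ lists the characters that cyclically precede the suffixes of $x\$$, taken in sorted order. Its run-length encoding gives the character and the length of each maximal run of equal characters.

\begin{theorem}\label{thm:bwt}
If the BWT of $x$ has $s$ runs, its run-length encoding can be computed in $\Oh(s\log n)$ time.
\end{theorem}
\begin{proof}
Let $x=w[i..j]$, where $i<j$ since otherwise the task is trivial, and let $x'=w[i+1..j]$. Let $\beta$ list the characters preceding the sorted suffixes of $x'$. The BWT of $x$ is $w[j]$ followed by $\beta$ with one $\$$ inserted. The number of characters of $\beta$ before this $\$$ is the rank of $x$ among the suffixes of $x'$. So $\beta$ has at most $s$ runs, and it suffices to find each with $\Oh(1)$ queries on $x'$.

The first run starts at the smallest suffix. Suppose that a run starts at a suffix $t$ preceded by $c$. Exclude $c$, and count the active suffixes smaller than $t$; say there are $r$. If there are no other active suffixes, the run extends to the end of $\beta$. Otherwise, the next run starts at the $(r+1)$-th smallest active suffix, which we select. The position in $\beta$ at which a run starts is given by a rank query with nothing excluded.
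\end{proof}

\subsubsection{Speeding up queries}
As in~\cite{BGKS}, we finish by building the structure for overlapping substrings whose lengths grow doubly exponentially.

\begin{theorem}\label{thm:main}
For a string $w$ of length $n$, one can build deterministically, in $\Oh(n\sqrt{\log n})$ time, a data structure of $\Oh(n)$ words with the following guarantees for every substring $x$. Substring suffix rank and select queries take $\Oh(\log|x|)$ time. The run-length encoding of the BWT of $x$ is computed in $\Oh(s\log|x|)$ time, where $s$ is the number of runs.
\end{theorem}
\begin{proof}
For $e=0,\ldots,\ceil{\log\log n}$, let $m_e=2^{2^e}$. The \emph{windows} of scale $e$ are the substrings of length $2m_e$ starting at positions $1,m_e+1,2m_e+1,\ldots$, truncated at the end of $w$. Their total length is $\Oh(n)$. One radix sort per scale renames the characters of each window to their ranks within it, in $\Oh(n)$ time. We then build the wavelet suffix tree of each window, with its own sentinels, and pack its $\Oh(2^e)$-bit integers into words. Windows of one scale get slots of equal size. By Theorem~\ref{thm:wst}, scale $e$ takes $\Oh(n2^e)$ bits and $\Oh(n2^{e/2})$ time. These bounds sum to $\Oh(n\log n)$ bits and $\Oh(n\sqrt{\log n})$ time.

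The string $w$ and the structure of Fact~\ref{fct:lcp} are stored only once. They serve all windows, because a query only reads single characters and compares substrings of $w$, possibly with a sentinel attached. The string $y$ of a rank query need not occur in the window, as~\eqref{eq:rank} holds for every string $y$.

Given $x$, take the least $e$ with $m_e\ge|x|$. Then $x$ lies within a window of scale $e$, located by one division, and $\log m_e=\Oh(\log|x|)$. Theorems~\ref{thm:rs} and~\ref{thm:bwt}, applied to this window, give the stated query times.
\end{proof}

\end{document}
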